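# The exact range of lifting for weakly separated collections and hypersimplicial subdivisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danilov, Karzanov and Koshevoy conjectured that, for odd r, every weakly r-separated collection of maximum size comes from a fine tiling of a cyclic zonotope. We prove this for r = 3 and disprove it for every r ≥ 5. We also settle Postnikov's lifting question in the remaining dimensions: all hypersimplicial subdivisions of cyclic D-polytopes lift to zonotopal tilings if and only if D is 2 or 4.

## 1. Introduction

We identify subsets of [n] with 0/1 vectors. A vector *contains* a sign word if that word is a subsequence of the signs of its entries. Vectors x, y are *s-separated* if x − y contains no alternating word of length s + 2. For odd r, sets A, B are *weakly r-separated* if (A, −|A|) and (B, −|B|) are (r+1)-separated. This restates the definition in [DKK]. For r = 1 it is the weak separation of Leclerc and Zelevinsky [LZ]. Throughout, *maximum* means of largest cardinality.

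A *cubillage* is a fine zonotopal tiling of the cyclic zonotope Z(n,d). Danilov, Karzanov and Koshevoy [DKK] proved that maximum weakly r-separated collections have size $\binom{n}{\le r+1}$. They constructed such collections as vertex sets of certain hypersurfaces, called *w-membranes*, in cubillages of Z(n,r+2). Their Conjecture 1 says that every maximum collection is *representable* in this way. They also asked whether all maximum collections are connected by flips. Both statements were known for r = 1; see [DKK1, DKK2].

Postnikov [P, Problem 10.3] asked a related question. Project the hypersimplex $\Delta_{k,n}=\{x\in[0,1]^n:\sum x_i=k\}$ by sending the unit vectors to the vertices of the cyclic polytope C(n,D). A *hypersimplicial subdivision* of level k is a subdivision of the image induced by faces of $\Delta_{k,n}$. It *lifts* if it is the section at height k of a zonotopal tiling of Z(n,D+1). When do all such subdivisions lift?

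They do for D = 2, by Galashin [G] for fine subdivisions, which are dual to trivalent reduced plabic graphs, and by Balitskiy and Wellman [BW] in general. Fine subdivisions with k = 1 lift in every dimension [RS]. Olarte and Santos [OS] found non-lifting subdivisions for every odd D. These results leave the even dimensions D ≥ 4 open.

**Theorem A.**

1. For n ≥ 5, every maximum weakly 3-separated collection on [n] is representable.
2. Let r = 2m − 1 ≥ 5 and n ≥ 5m + 6. Some maximum weakly r-separated collection on [n] is not contained in the vertex set of any cubillage of Z(n,r+2).

**Theorem B.**

1. Every hypersimplicial subdivision of C(n,4), of any level and not necessarily fine, lifts.
2. For m ≥ 3, some fine hypersimplicial subdivision of C(5m+6, 2m) of level 3m + 3 does not lift.

So the conjecture holds exactly for r = 1, 3, and lifting always holds exactly for D = 2, 4.

**Corollary C.** Let n ≥ 5. Any two maximum weakly 3-separated collections on [n] are connected by the flips of [DKK]. The maximum 4-separated families of k-subsets are exactly the k-th levels of cubillages of Z(n,5). Any two of these families are connected by exchanges $X\cup\{a_1,a_3,a_5\}\leftrightarrow X\cup\{a_2,a_4,a_6\}$, where $a_1<\dots<a_6$.

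We do not settle flip connectivity for r ≥ 5, or the Baues question that also appears in Postnikov's problem.

The positive results use the following theorem.

**Theorem (Lee–Nevo [LN]).** Every geometric simplicial complex with vertices in a finite subset A of the moment curve in $\mathbb R^4$ extends to a triangulation of conv(A) with vertex set A.

Section 4 uses it to build a cubillage one layer at a time from a chain satisfying two linear equations. Section 5 obtains such a chain from maximum cardinality alone.

## 2. Preliminaries

**Faces and chains.** A *box* is a product of nondegenerate intervals with integer endpoints. The *height* h(x) is the sum of the coordinates of x. We write X + S for X plus the indicator vector of S. The points X ± u, for a single direction u, are the upper and lower *neighbours* of X.

The *face* (X|T) is the unit cube with vertices X + S, S ⊆ T. It has *root* X, *type* T and *top* X + T. The vertex X + S has *position* |S|. The *middle vertices* of a 4-face are those of position 2.

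All chains have coefficients mod 2 and are identified with sets of faces. For a chain K, its part of root height g is $K_g$. Put

$$\partial_0(X|T)=\sum_{u\in T}(X\,|\,T-u),\qquad \partial_1(X|T)=\sum_{u\in T}(X+u\,|\,T-u).$$

Then $\partial=\partial_0+\partial_1$, $\partial_0^2=\partial_1^2=0$ and $\partial_0\partial_1=\partial_1\partial_0$. The operator $\partial_0$ preserves roots and $\partial_1$ preserves tops.

**Cubillages.** A *configuration* of rank d is a sequence of vectors $\xi_e\in\mathbb R^d$ with first coordinate 1 and all maximal minors positive. Put $\pi(x)=\sum x_e\xi_e$. Every nonzero vector of ker π contains an alternating word of length d + 1. So π is injective on any union of faces whose vertices are pairwise (d−1)-separated.

Let β be the sum of the (d−1)-faces that π maps into the boundary of the image of the box. It does not depend on the configuration. Its vertices are the *boundary points*. They are (d−1)-separated from every point of the box: otherwise one could move from a boundary point along a circuit of ker π inside the box, whereas fibres over the boundary are single points.

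A *cubillage of rank d* of a box is a set Q of d-faces with pairwise (d−1)-separated vertices and ∂Q = β. It maps bijectively onto the image of the box for every configuration. For $[0,1]^n$ these are the usual cubillages [GP]. Write V(Q) for the vertex set. Bijectivity gives:

**(F1)** A face whose vertices are (d−1)-separated from V(Q) is a face of Q.

For cubillages of $[0,1]^n$ we use the following facts from [DKK, §§2, 3, 6]. Take the $\xi_e$ on the moment curve. *Front* and *rear* mean lower and upper in the last coordinate.

**(F2)** The cube $(X\,|\,u_1<\dots<u_d)$ has *tail* $X+\{u_i:d-i\text{ odd}\}$ and *head* $X+\{u_i:d-i\text{ even}\}$. Its front facets are those containing the tail. A vertex of Q is a tail exactly when it is not on the rear side of Z(n,d), and a head exactly when it is not on the front side. For d = 2m + 1, the front vertices are the unions of at most m intervals, and the rear vertices are their complements.

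**(F3)** The relation "a rear facet of C is a front facet of C′" generates a partial order on Q. The rear boundary of an order ideal, called a *membrane*, is a cubillage of rank d − 1.

If a face σ of C lies in no front facet of C, then C precedes every other cube containing σ. Indeed, moving frontwards from the relative interior of σ enters the interior of C, so every other such cube has a predecessor containing σ.

**(F4)** Cut the cubes of Q at all integer heights into *fragments*. Put $\xi_*=(1,0,\dots,0,1/\varepsilon)$ for small ε > 0. Appending $\xi_*$ gives a configuration. A *w-membrane* is a subcomplex of the fragmentation that meets exactly once every line parallel to $\xi_*$ through Z(n,d).

Order the fragments by passing upwards within a cube, or rearwards across a facet between the same two heights. The w-membranes are the rear boundaries of the order ideals. For odd d their vertex sets are maximum weakly (d−2)-separated collections, each obtained from the front side by flips.

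**Lemma 1.** Let d be odd and let H be a (d−1)-separated family of k-sets. Form $H^\sharp$ by adding the front vertices of size greater than k and the rear vertices of size less than k. Then $H^\sharp$ is weakly (d−2)-separated, and it is maximum exactly when H is. Levels of cubillages are maximum.

*Proof.* Members of equal size cause no violation. A violation with |B| > |A| requires B − A to contain the word +−⋯+ of length d. But B is a front vertex or A is a rear vertex, and either excludes this word by (F2).

If H is a level of a cubillage, then $H^\sharp$ is the vertex set of the w-membrane bounding all fragments below height k, so it is maximum. Finally, $|H^\sharp|-|H|$ does not depend on H. ∎

## 3. The counterexamples

Let m ≥ 3, d = 2m + 1 and ν = d + 2. The obstruction is a non-extendable triple of the kind found by Oppermann and Thomas [OT, §8]. The work is to place it inside a maximum collection. In the lists below, dots continue in steps of two.

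**Lemma 2.** No cubillage of Z(ν,d) has all three vertices

$$B_1=\{3,5,\dots,\nu\},\quad B_4=\{1,3\}\cup\{6,8,\dots,\nu-1\},\quad B_7=\{2,4,6\}\cup\{9,\dots,\nu\}.$$

*Proof.* By (F2), the m-set {2,5} ∪ {8,…,ν−1} is a front vertex and the tail of a cube. That cube has root ∅. Its type T omits just one of 3, 4 and one of 6, 7. All subsets of T are vertices.

- If 3 ∈ T, then {1,3,5} ∪ {8,…,ν−1} alternates with $B_7$.
- If 7 ∈ T, then {2} ∪ {5,7,…,ν} alternates with $B_4$.
- Otherwise 4, 6 ∈ T, and {1} ∪ {4,6,…,ν−1} alternates with $B_1$.

Each alternation has length d + 1, a contradiction. ∎

Let $J_1,J_4,J_7$ be disjoint sets of m + 1 new elements each. Let J be their union and put k = |J| = 3m + 3.

**Lemma 3.** For some ordering of [d+1] ∪ J extending that of [d+1], there is a cubillage Q of rank d with cubes $C_1,C_4,C_7$ such that:

1. $C_a$ has root $J\setminus J_a$, and its type consists of [d+1] ∖ {a, a+1} and one element of $J_a$;
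2. every directed path of adjacent cubes from $C_1$ or $C_7$ to $C_4$ passes through a cube whose root contains J.

*Proof.* Consider hyperplanes $p(t_i)=w_i$ in the space of polynomials of degree less than d. A simple arrangement with distinct $t_i$ is dual to a regular cubillage. Its vertex p corresponds to the cube with type $\{i:p(t_i)=w_i\}$ and root $\{i:p(t_i)>w_i\}$. Directed paths of cubes are edge paths along which the coefficient λ(p) of $t^{d-1}$ increases.

We start with a degenerate arrangement. For e ∈ [d+1] take the hyperplane p(e) = 0. For $J_a$ take m + 1 hyperplanes p(a) = w with generic negative values w. Only the origin lies on more than d hyperplanes.

Let $\ell_a$ be the line on which p(e) = 0 for all e ∈ [d+1] ∖ {a, a+1}. Let $v_a$ be its farthest intersection from the origin with a hyperplane of $J_a$. On $\ell_a$ the values p(a) and p(a+1) have the same sign. So $v_a$ has the root and type in (1).

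Put $y_e=p(e)/\prod_{f\in[d+1]\setminus e}(e-f)$. Lagrange interpolation gives

$$\sum_e y_e=0,\qquad \sum_e e\,y_e=\lambda(p).$$

Along an edge, d − 1 of the $y_e$ are held fixed by hyperplanes and the other two vary. Hence every sum $s_i=\sum_{e>i}y_e$ weakly increases along a directed path.

On $\ell_a$ we have $s_i=0$ for i ≠ a. So on a directed path from $v_a$ to $v_4$, where a ∈ {1,7}, we have $s_i=0$ throughout for i ≠ a, 4. This means that $y_a+y_{a+1}=0=y_4+y_5$ and that all other $y_e$ vanish.

Along each edge of the path, both coordinates of one of these two pairs are held fixed by hyperplanes. The only hyperplanes at a + 1 and at 5 pass through the origin, so the fixed pair is zero. Thus the path lies in $\ell_a\cup\ell_4$, and it passes through the origin.

Now translate the hyperplanes p(e) = 0 slightly to make the arrangement simple. Each edge is near the origin or is a perturbation of an old edge. So every path in question passes through a vertex near the origin, whose root contains J.

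Finally, make the $t_i$ distinct by moving the $t_j$, j ∈ J, one at a time by sufficiently small amounts. Old vertices keep their roots and types. A new vertex lies on hyperplane j and on exactly one hyperplane formerly parallel to it. Its value λ is a divided difference that has a pole when the two nodes coincide, so |λ| is arbitrarily large. Directed paths between old vertices therefore use only old vertices and edges. ∎

**Proof of Theorems A(2) and B(2).** Call the region between heights k − 1 and k the *slab*. Each $C_a$ spans the heights from k − m − 1 to k + m, so it has a fragment $\Gamma_a$ in the slab. A cube whose root contains J has none. By Lemma 3, neither $\Gamma_1$ nor $\Gamma_7$ precedes $\Gamma_4$.

Take the ideal generated by $\Gamma_4$ and all fragments below the slab. Let M be its w-membrane. Then M contains the upper facet of $\Gamma_4$ and the lower facets of $\Gamma_1$ and $\Gamma_7$.

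Append a last element, named ν, with vector $\xi_*$. There are now 5m + 6 elements. The map x ↦ (x, k − h(x)) identifies the slab of the unit cube with the hypersimplex. It turns the part of M in the slab into a fine hypersimplicial subdivision with vertex set

$$H=\{A\in V(M):|A|=k\}\ \cup\ \{A\cup\nu:A\in V(M),\ |A|=k-1\}.$$

By Lemma 3(1), H contains $(J\setminus J_a)\cup B_a$ for a = 1, 4, 7. Restricting a cubillage to a subset of its directions gives a cubillage. So by Lemma 2 no cubillage contains H. This proves B(2).

The family H is (d−1)-separated because V(M) is weakly (d−2)-separated. Its size does not depend on which slab fragments lie in the ideal, since neither |V(M)| nor the vertices of M outside the slab do. If the ideal contains the whole slab, the resulting family is level k of the cubillage obtained by attaching prisms in direction ν to the rear side of Q. By Lemma 1, H and $H^\sharp$ are maximum. This proves A(2) for n = 5m + 6.

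To pass from n to n + 1, add the sets A ∪ {n+1} for all rear vertices A of Z(n,r+1). These $\binom n{\le r}$ sets are boundary points of Z(n+1,r+1). So the enlarged collection is weakly r-separated and maximum, and it still lies in no cubillage. ∎

## 4. An extension theorem in rank five

In this section d = 5, and *separated* means 4-separated. Two triples of directions *cross* if they are disjoint and alternate. Simplices on the moment curve in $\mathbb R^4$ form a geometric complex exactly when no two of their triples cross.

The next lemma is in the spirit of the witness arguments of [DKK, §5].

**Lemma 4.** Let V, E be lattice points that are not separated. At most three lower neighbours of V are separated from E. If V − u is separated from E for all u in a triple B, then h(E) ≥ h(V). Equality holds only if E = V − B + B′ for a triple B′ crossing B.

*Proof.* If V − u is separated from E, then V − E has entry 1 at u, and every alternating word of length six in V − E uses this entry. There are at most three such u.

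Suppose there are three. Any further positive entry could replace one of them in the word, because alternation of even length is a cyclic condition. So the positive part of V − E is exactly B. The negative part contains a triple crossing B. ∎

**Proposition 5.** Let S be a separated set of lattice points of a box, containing all boundary points. Let k be an integer. Suppose that:

(a) each non-boundary point of S of height greater than k + 1 has three lower neighbours in S, and each of height less than k − 1 has three upper neighbours in S;

(b) some chain ω of 4-faces of root height k − 2, with all middle vertices in S, satisfies

$$\partial_0\omega=0,\qquad \partial_1(\omega+\beta_{k-2})=0 .$$

Then S is contained in the vertex set of a cubillage.

*Proof. Step 1: construct a layer.* For a lattice point X of height k − 2, let $\mathcal B_X$ consist of the triples B such that X + B lies in the box and

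$$X+B\in S\quad\text{or}\quad X+B-j\in S\ \text{ for some } j\notin B .$$

No two of these triples cross, because the corresponding points of S would not be separated.

We claim that if (X|F) ∈ ω, then every triple B ⊂ F lies in $\mathcal B_X$. This is clear if (X|F) ∈ β. Otherwise (X|F) belongs to the $\partial_1$-cycle $\omega+\beta_{k-2}$. Choose u ∈ B. The facet (X+u | F−u) must cancel against a facet of another face (X+u−j | F−u+j) of that cycle, where j ∉ F. The point X + B − j is a middle vertex of this face, so it lies in S. This proves the claim.

The types of the faces of ω with root X form a simplicial 3-cycle $\omega_X$. Suppose it is nonzero. By the claim, its tetrahedra and the triangles of $\mathcal B_X$ form a geometric complex on the moment curve. By the Lee–Nevo theorem, this complex extends to a triangulation $\Delta_X$ of a cyclic 4-polytope. Since $\Delta_X$ is a ball, $\omega_X$ bounds a set $L_X$ of its 4-simplices.

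Let L be the sum of the cubes (X|T), over all such X and all $T\in L_X$. Then $\partial_0L=\omega$.

Every edge of $\Delta_X$ lies on the boundary, because the polytope is neighbourly. The simplices around an edge are connected to the exterior through tetrahedra containing that edge. Hence each edge of a simplex of $L_X$ lies in a tetrahedron of $\omega_X$. So all vertices of position 2 in L belong to S.

*Step 2: add the vertices of position 3.* Let V = X + B be such a vertex. It has three lower neighbours in S. We show that it is separated from each E ∈ S.

- If h(E) ≤ k, this follows from Lemma 4.
- If h(E) = k + 1, a failure gives E = X + B′ with B′ crossing B. Then $B'\in\mathcal B_X$, which is impossible because both triangles would lie in $\Delta_X$.
- If h(E) > k + 1, use induction on h(E). Boundary points cause no failure. Otherwise three lower neighbours of E are separated from V, and Lemma 4 applies with the roles exchanged.

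Now let V′ = X′ + B′ be another vertex of position 3, and suppose that it is not separated from V. It is separated from S, so Lemma 4 gives V′ = X + B″ with B″ crossing B. If B″ = B′, then X′ = X and $\Delta_X$ contains crossing triangles. Otherwise choose j ∈ B′ ∖ B″. Then V′ − j ∈ S, so $B''\in\mathcal B_X$, with the same contradiction.

We may therefore add all these vertices to S, and (a) remains true.

*Step 3: iterate.* Put $\omega'=\partial_1L+\beta_{k-1}$. Its middle vertices lie in the enlarged S, and

$$\partial_0\omega'=\partial_1\beta_{k-2}+\partial_0\beta_{k-1}=0,\qquad \partial_1(\omega'+\beta_{k-1})=0 .$$

Steps 1 and 2 used only the first half of (a). So we can repeat them up to the top of the box. Then we apply the centrally symmetric construction downwards, starting from $\omega+\beta_{k-2}$. The sum Q of all the layers satisfies ∂Q = β, and its vertices of positions 2 and 3 lie in a separated set containing S.

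Add the vertices of positions 4 and 5, and then those of positions 1 and 0, one at a time. Each has four lower or four upper neighbours already present. By Lemma 4 and its mirror image, the set stays separated. So Q is a cubillage, and S ⊆ V(Q) by (F1). ∎

## 5. Weak 3-separation

Let γ be the boundary chain of $[0,1]^n$ in rank 4. A *spanning chain* for a collection W is a chain Ω of 4-faces with ∂Ω = γ and all middle vertices in W. This is a mod 2 analogue of the generalized tilings of [DKK1].

**Proposition 6.** For n ≥ 4, every maximum weakly 3-separated collection on [n] has a spanning chain.

We first explain how a spanning chain yields a cubillage, since the induction uses this too.

### 5.1 From spanning chains to cubillages

Let W be maximum, with spanning chain Ω. In the box $[0,1]^n\times[-n-1,1]$, the set $\widehat W=\{(A,-|A|):A\in W\}$ is 4-separated and has height 0. For a face φ of $[0,1]^n$ of root height g, put

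$$\varphi^\circ=\varphi\times\{-2-g\},\qquad \varphi^+=\varphi\times[-2-g,-1-g].$$

Then $\beta_{-2}=\gamma^+$. Define

$$\omega=\Omega^\circ+(\partial_0\Omega)^+,\qquad\text{so that}\qquad \omega+\beta_{-2}=\Omega^\circ+(\partial_1\Omega)^+ .$$

The first chain is a $\partial_0$-cycle and the second is a $\partial_1$-cycle.

By maximality, W contains the vertices of γ. Since $\partial_0\Omega=\partial_1\Omega+\gamma$, the vertices of positions 1 and 2 in $\partial_0\Omega$ all lie in W. So the middle vertices of ω lie in $\widehat W$. Proposition 5 with k = 0 gives:

**(∗)** Every 4-separated set of lattice points of heights −1, 0, 1 in this box that contains $\widehat W$ lies in a cubillage Q of the box.

By maximality, the vertices of Q of height 0 are exactly $\widehat W$. Put

$$K(c)=\{\varphi:\varphi\times\{c\}\in Q\},\qquad N(c)=\{\varphi:\varphi\times[c,c+1]\in Q\}.$$

The equation ∂Q = β says that

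$$\partial N(c)=\gamma,\qquad \partial K(c)=N(c-1)+N(c),\tag{1}$$

where N(−n−2) and N(1) denote the front and rear sides of Z(n,5).

Suppose that C ∈ K(c) equals or immediately precedes C′ ∈ K(c′). Then some point of C′ minus some point of C contains +−+−+, so separation forces c ≤ c′. Hence the K(c) partition a cubillage $Q^\flat$ of Z(n,5), and the N(c) are nested membranes in it.

**Proof of Theorem A(1) and Corollary C, given Proposition 6.** Take Q from (∗), and assign the vector $\xi_*$ to the last coordinate. Forget that coordinate in the height 0 section of Q. The result is a subcomplex of the fragmentation of $Q^\flat$ with vertex set W. The section of Q maps bijectively onto the height 0 section of the image of the box. So this subcomplex meets each line parallel to $\xi_*$ through Z(n,5) exactly once, and it is a w-membrane.

The first statement of Corollary C now follows from (F4), and the second from Lemma 1. The third follows because cubillages of Z(n,5) are connected by flips [MS, Z], each of which exchanges one vertex in the stated way. ∎

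### 5.2 Deleting the last element

We prove Proposition 6 by induction. For n = 4, the collection is $2^{[4]}$ and Ω is the cube itself. Let n ≥ 5. Following [LZ, DKK], put

$$W_0=\{A\subseteq[n-1]:A\in W\},\qquad W_1=\{A\subseteq[n-1]:A\cup n\in W\},\qquad W'=W_0\cup W_1 .$$

Members of $W_0\cap W_1$ are *twins*. Let $\mathcal T_i$ be the set of twins of size i. Adding two adjacent coordinates creates no alternation, so W′ is weakly 3-separated.

Write E → V if |V| ≤ |E| and V − E contains −+−+. For V, E ∈ W′, the sets V and E ∪ n fail to be weakly 3-separated exactly when E → V. To see this, compare the vector (V−E, −1, |E|−|V|+1) with (V−E, |E|−|V|), which has no alternation of length six. Since W is maximum, we obtain two rules.

**(R1)** There is no arrow E → V with $E\in W_1$ and $V\in W_0$.

**(R2)** Each $V\in W'\setminus W_0$ receives an arrow from $W_1$. Each $E\in W'\setminus W_1$ sends an arrow to $W_0$.

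By (R1), $\mathcal T_i$ is 2-separated. Galashin [G] proved that every 2-separated family lies in a cubillage of rank 3, and that level i of a cubillage of Z(n−1,3) has i(n−1−i) + 1 vertices. These numbers sum to $\binom{n-1}{\le3}$. Hence

$$\binom n{\le4}=|W'|+\sum_i|\mathcal T_i|\le\binom{n-1}{\le4}+\binom{n-1}{\le3},$$

and equality holds. So W′ is maximum, and each $\mathcal T_i$ is a whole level of a cubillage of rank 3.

Say that a 4-face has *colour* ε ∈ {0,1} if all its middle vertices lie in $W_\varepsilon$. No face has both colours, because its tail has an arrow to its head.

Let Φ and Ψ be the front and rear sides of Z(n−1,4). The vertices of Φ × {0} and Ψ × {1} are boundary points of Z(n,4). So the vertices of Φ lie in $W_0$ and those of Ψ lie in $W_1$.

**Lemma 7.** Let N be a cubillage of Z(n−1,4) whose level i contains $\mathcal T_i$ and is contained in W′. Then every cube of $N_{i-2}$ has a colour.

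*Proof.* We may assume 2 ≤ i ≤ n − 3. Let P be a cubillage of rank 3 with level $\mathcal T_i$. The chains P, Φ, Ψ have the same boundary. Put

$$\eta=\partial_0(P+\Phi)_{i-1}=\partial_1(P+\Phi)_{i-2}.$$

This is a chain of squares. Their vertices of size i are twins or lie on Φ.

*Step 1: each square of η is a face of N.* This is clear for squares of Φ. Any other square of η is a facet of a cube of $P_{i-1}$ and of a cube of $P_{i-2}$. So its top V has three twin lower neighbours $V-u_1,V-u_2,V-u_3$, with $u_1<u_2<u_3$, and its root has three twin upper neighbours. By (F1) and symmetry, it suffices to show that V is 3-separated from every vertex of N.

Suppose not, and let E be a smallest vertex of N for which this fails. Twins of size i lie in N. So every alternating word of length five in V − E is +−+−+, with pluses at $u_1,u_2,u_3$. It follows that $V\setminus E=\{u_1,u_2,u_3\}$, and that E ∖ V lies in the intervals $(u_1,u_2)$ and $(u_2,u_3)$ and meets both.

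The vertex E is not a boundary point. So it is a tail and has two lower neighbours in N. By minimality, both deletions destroy the alternation. Hence each of the two intervals contains exactly one element of E ∖ V. Thus |E| = i and E ∈ W′. But then $V-u_3\to E\to V-u_1$, contradicting (R1).

*Step 2: $\eta=\partial_0\partial_1\Lambda$ for some $\Lambda\subseteq N_{i-2}$.* For a vertex X of N other than the top one, the simplicial complex {T : (X|T) is a face of N} is contractible. Indeed, the faces at X subdivide a convex tangent cone into simplicial cones. The part of this cone of positive height is convex. Shrinking the coefficients of the downward edges retracts it onto the cones spanned by upward edges, with the apex removed.

Apply this at each root of η, and its mirror image at each top. We obtain chains Θ and Θ′ of 3-faces of N, of root heights i − 1 and i − 2, with $\partial_0\Theta=\eta=\partial_1\Theta'$.

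The section of N at height i is a subdivided 3-polytope, and the section of Θ + Θ′ is a 2-cycle in it. This cycle bounds. Comparing faces of root height i − 1 gives $\Theta=\partial_0\Lambda'+\partial_1\Lambda$ for some $\Lambda'\subseteq N_{i-1}$ and $\Lambda\subseteq N_{i-2}$. Now apply $\partial_0$.

*Step 3: the cubes of Λ have colour 0.* Let A be a middle vertex of a cube of Λ, and suppose $A\notin W_0$. Then A lies in no square of η. Choose a cube F = (X | a<b<c<e) of Λ containing A that is maximal among such cubes in the order (F3).

Suppose that A is not the tail X + a + c. Then A contains one of b, e and omits one of a, c. Fixing these two coordinates gives a square σ through A. It occurs in $\partial_0\partial_1F$ and lies in no front facet of F. By (F3) and the choice of F, no other cube of Λ contains σ. So σ ∈ η, a contradiction.

Hence A is the tail of F. Since $A\in W_1$, rule (R1) shows that the head of F is not in $W_0$. We can repeat the argument with this head indefinitely. That is impossible, because the last coordinate in Z(n−1,4) increases from tail to head.

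Finally, $\partial_0\partial_1N_{i-2}=\partial_0(\Phi+\Psi)_{i-1}$. Therefore

$$\partial_0\partial_1(N_{i-2}+\Lambda)=\partial_0(P+\Psi)_{i-1}.$$

The mirror image of Step 3 shows that the remaining cubes have colour 1. ∎

### 5.3 Completing the induction

By induction, W′ has a spanning chain. We claim that

$$\widehat{W'}\ \cup\ \{(A,-|A|\pm1):A\text{ a twin}\}$$

is 4-separated.

Two twins are 3-separated, since otherwise adding n to one of them would give an alternation of length six in W. Now let A be a twin and E ∈ W′. If E − A contains +−+−+, then |E| ≤ |A| by weak separation. Equality would give A → E → A, contradicting (R1). So −|E| ≥ −|A| + 1, and the last coordinate cannot extend the word. The opposite word is symmetric. This proves the claim.

Apply (∗) to this set, and use the notation of §5.1 with n − 1 in place of n. Fix i and put c = −i. By (F1), each twin of size i lies on both N(c−1) and N(c), and so on every membrane between them. The vertices of size i of such a membrane lift to vertices of Q of height 0, so they lie in W′. Thus Lemma 7 applies to all these membranes.

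It follows that every face occurring in the following chains has a colour:

$$U^{(i)}=N(c)_{i-2},\qquad L^{(i)}=N(c-1)_{i-2},\qquad \partial_0C\ \ (C\in K(c)_{i-2}),\qquad \partial_1C\ \ (C\in K(c)_{i-3}).$$

By (R1), coloured faces with the same tail or the same head have the same colour. Number the directions of C by 1,…,5. Relative to the root, the five faces of $\partial_0C$ have tails and heads

$$24\to35,\quad14\to35,\quad14\to25,\quad13\to25,\quad13\to24.$$

So they all have the same colour. By symmetry, so do the five faces of $\partial_1C$.

Using (1), define

$$\Omega^{(i)}=\partial_0K(c)_{i-2}+U^{(i)}=\partial_1K(c)_{i-3}+L^{(i)}.$$

By what we have just shown, this equation holds for each colour separately. Sum over i, and denote the parts of colour ε by $\Omega^\varepsilon,U^\varepsilon,L^\varepsilon$. Applying $\partial_0$ to the first expression and $\partial_1$ to the second gives

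$$\partial\Omega^\varepsilon=\partial_0U^\varepsilon+\partial_1L^\varepsilon.\tag{2}$$

The chains $U^{(i)}$ and $L^{(i-1)}$ are consecutive layers of N(−i). So (1) gives $\partial\Omega^0+\partial\Omega^1=\Phi+\Psi$. Put

$$\Sigma=\partial\Omega^0+\Phi=\partial\Omega^1+\Psi,\qquad \Omega=\Omega^0\times\{0\}+\Omega^1\times\{1\}+\Sigma\times[0,1].$$

Then $\partial\Omega=\Phi\times\{0\}+\Psi\times\{1\}+\partial\Phi\times[0,1]$, which is the boundary chain of Z(n,4).

The first two terms of Ω have their middle vertices in W. For the third term, we must show that the vertices of position 2 in Σ lie in $W_0$ and those of position 1 lie in $W_1$.

By (2), a vertex V of position 2 in Σ lies on Φ, or is a middle vertex in $U^0$, or has position 3 in a face of $L^0$. In the first two cases $V\in W_0$. In the third, V has size i + 1 and lies on N(−i−1) for some i, so V ∈ W′. It also has three lower neighbours V − u in $W_0$.

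If $V\notin W_0$, then (R2) gives E → V for some $E\in W_1$. The word −+−+ has only two pluses, so E → V − u for one of the three choices of u. This contradicts (R1).

The argument for position 1 is symmetric, using $\Sigma=\partial_0U^1+\partial_1L^1+\Psi$. So Ω is a spanning chain for W, and Proposition 6 is proved. ∎

## 6. Lifting subdivisions of C(n,4)

**Lemma 8.** If $v\in\mathbb R^n$ has sum zero and contains an alternating word of length six, then some configuration of rank 5 satisfies $\sum v_e\xi_e=0$.

*Proof.* For n = 6, rescale six moment vectors by positive factors so that v is their linear dependence. Since v has sum zero, some linear form equals 1 on all six. Use it as the first coordinate, preserving orientation.

Let n > 6. Both the hypothesis and the conclusion are invariant under cyclic shifts. We can replace two cyclically adjacent entries by their sum and keep an alternation of length six. Indeed, take a pair that does not have opposite signs; if there is none, then n ≥ 8 and any pair works. Shift this pair to positions 1, 2, and let $\xi_2,\dots,\xi_n$ solve the smaller problem.

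For small δ > 0, let ξ be $\xi_2-\delta\xi_3+\delta^2\xi_4-\delta^3\xi_5+\delta^4\xi_6$, rescaled to have first coordinate 1. Then $\xi,\xi_2,\dots,\xi_n$ is a configuration. Put $\xi_1=\xi_2+\varepsilon(\xi-\xi_2)$. Choose c > 2 with $v_c\ne0$, and move $\xi_c$ by $-\varepsilon(v_1/v_c)(\xi-\xi_2)$. The required relation now holds, and all maximal minors are positive for small ε > 0. ∎

**Proof of Theorem B(1).** The maximal cells of a subdivision of level k are sections of *tiles* (X|T) with |T| ≥ 5 and |X| < k < |X| + |T|. Each facet of a cell lies on the boundary or is shared with one cell on its other side. These conditions involve only signs of minors. So the same tiles give cells with disjoint interiors for every configuration (see also [OS, §2]).

Choose a cubillage of each tile. Let R be the sum of these cubillages, and let S consist of their vertices and all boundary points. We verify the hypotheses of Proposition 5.

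*Neighbours.* Let V ∈ S be a non-boundary point with |V| > k, lying in a tile with root X.

First suppose |V − X| ≥ 3. Then V has three lower neighbours in the cubillage of that tile. For an interior vertex of the tile this holds because V is a head. For a boundary vertex of the tile, V − X is a union of at most two cyclic intervals of T, and at least three deletions preserve this property.

Otherwise |X| = k − 1 and |V| = k + 1. The square (X | V−X) gives an interior edge of the subdivision. The cells of tiles with root X lie in $\pi(X)+\operatorname{conv}\{\xi_e\}$, and the edge lies on the boundary of this neighbourly polytope. So some tile around the edge has a smaller root, and the first case applies.

Symmetrically, non-boundary points of S below height k have three upper neighbours in S. This gives (a).

*Separation.* Suppose that vertices V, V′ of distinct tiles are not 4-separated, and that both have height at least k. Move each towards the root of its tile until it reaches height k. Their supports do not change, so the alternation persists. It also persists when we perturb the two points into the relative interiors of the sections of their tiles. By Lemma 8, some configuration maps them to the same point. This contradicts the disjointness of interiors.

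The case of two heights at most k is symmetric. If h(V) > k > h(V′), separation follows from Lemma 4 by induction on h(V), using the lower neighbours found above.

*The chain.* The chains ∂R and β agree on all 4-faces that cross height k. So

$$\omega=\partial_0R_{k-2}=\partial_1R_{k-3}+\beta_{k-2}$$

satisfies (b).

Proposition 5 gives a cubillage containing S. By (F1), it contains the chosen cubillage of every tile. Replacing each of these by the tile itself gives a zonotopal tiling whose section at height k is the given subdivision. ∎
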